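\documentclass[a4paper]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Sign}{Sign}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Lyapunov exponents of piecewise continuous systems of fractional order without smoothing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lyapunov exponents of piecewise continuous Caputo systems are usually defined through a smooth substitute for the right-hand side. We obtain them for the discontinuous system itself. For discontinuities of dry friction type we find the exact variational equation at almost every initial value, with no transversality assumption. It has no saltation term: the perturbation of a switching variable vanishes on the zero set of that variable. For crossing discontinuities we find it along transversal solutions, where each switching adds an unbounded memory term. In both cases the linearizations of the smoothed systems converge to it, whichever sigmoid is used. We then give bounds for the exponents and prove an Oseledets theorem for stationary regimes. The systems of Sprott, Chen and Shimizu--Morioka are treated as examples.
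\end{abstract}

\section{Introduction}

Piecewise continuous (PWC) systems of fractional order describe relays and dry friction in the presence of memory. Their chaotic behavior is commonly diagnosed by Lyapunov exponents (LEs).

Danca \cite{danca} defined these exponents by replacing each sign function with a sigmoid of width $\e$ and linearizing the resulting system; see also \cite{dfkc}. Two questions remain. The smoothed Jacobian has entries of size $1/\e$, and its relation to the discontinuous system is not established. Also, the existence argument applies Oseledets' theorem to a flow on $\R^n$, whereas Caputo systems with $n>1$ do not in general generate one \cite{ct}.

For smooth right-hand sides, differentiability in the initial data is proved in \cite{gom}, and algorithms for finite-time LEs are developed in \cite{danca26}. Linear commensurate systems with bounded continuous coefficients have no negative LEs \cite{cdt}. Well-posedness of fractional subdifferential flows is studied in \cite{akagi,ls}. In integer order, discontinuous systems are linearized by saltation matrices \cite{ag}, and their LEs are studied in \cite{kunze}. We know of no earlier linearization theorem for discontinuous Caputo systems.

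We consider the Initial Value Problem (IVP)
\begin{equation}\label{ivp}
D_*^qx=f(x):=g(x)+A(x)s(x),\qquad x(0)=x_0\in\R^n,\quad t\ge0,
\end{equation}
where $D_*^q$ is the Caputo derivative of order $q=(q_1,\dots,q_n)\in(0,1)^n$, $s(x)=(\sign x_1,\dots,\sign x_m)^T$, and $A(x)$ is an $n\times m$ matrix with columns $a_1,\dots,a_m$. Put $q_*=\min q_i$, $q^*=\max q_i$ and $B=-(A_{ij})_{i,j\le m}$. Throughout we assume:

\medskip\noindent\textbf{(H1)} $g$ and $A$ are of class $C^1$, and are bounded together with their first derivatives.

\medskip\noindent The form of the linearization depends on which of the following holds.

\medskip\noindent\textbf{(H2)} (Sticking.) $q^*<2q_*$, the matrix $B(x)$ is symmetric and uniformly positive definite, and $B_{ij}\equiv0$ whenever $q_i\ne q_j$.

\medskip\noindent\textbf{(H3)} (Crossing.) $q_*>1/2$ and $A_{ii}\ge0$ for $i\le m$.

\medskip
For one switching surface and orders above $1/2$, these conditions read $A_{11}\le-c<0$ and $A_{11}\ge0$. Dry friction satisfies (H2), and the three chaotic systems of \cite{danca} satisfy (H3). Boundedness in (H1) is no restriction along a bounded solution. Indeed, we may compose $g$ and $A$ with a compactly supported smooth map equal to the identity on a large ball, and this preserves (H2) and (H3).

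In this paper we prove the following.
\begin{itemize}
\item Under (H2), for almost every $x_0$ the solution is differentiable in $x_0$, and its derivative solves an explicit linear problem. Sliding, grazing and accumulating switchings are all allowed (Theorem~\ref{stick}).
\item Under (H3), the same holds along every transversal solution, with a different linear problem (Theorem~\ref{cross}).
\item In both cases the smoothed linearizations converge strongly to the exact one.
\item The LEs are finite and nonnegative under explicit conditions (Theorem~\ref{bounds}), and they exist as limits almost surely in stationary regimes (Theorem~\ref{met}). Under (H2) this last result needs no integrability hypothesis.
\end{itemize}

Section 2 fixes the notions used. Section 3 derives the variational equations, Section 4 deals with the LEs, and Section 5 contains examples. Section 6 concludes.

\section{Preliminaries}

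\begin{notation}
$I^p$ is convolution with $t_+^{p-1}/\Gamma(p)$, and $D^p$ is its inverse. The operators $I^q$ and $D^q$ act componentwise. Unknowns and data on $[0,\infty)$, including constants, are extended by zero. Coefficients are extended by their value at $0$. The letters $c,C$ denote positive constants that may change from line to line.
\end{notation}

For $0<p<1$ and a bounded function $b$ that is H\"older continuous with exponent greater than $p$, Marchaud's formula \cite{skm} gives
\begin{equation}\label{comm}
[D^p,b]w(t):=D^p(bw)-bD^pw=\frac{p}{\Gamma(1-p)}\int_{-\infty}^t\frac{b(t)-b(r)}{(t-r)^{1+p}}\,w(r)\,dr .
\end{equation}

Let $\Sign(y)=\{\sign y\}$ for $y\ne0$ and $\Sign(0)=[-1,1]$.

\begin{definition}
A (Filippov) \emph{solution} of (\ref{ivp}) is a continuous function $x$, together with a measurable $u$, such that $u_i\in\Sign(x_i)$ a.e.\ and $x=x_0+I^q[g(x)+A(x)u]$.
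\end{definition}

By (H1) there is a constant $C_0$ such that every solution satisfies
\begin{equation}\label{hold}
|x_i(t)-x_i(r)|\le C_0|t-r|^{q_i},\qquad t,r\ge0 .
\end{equation}
A \emph{path} is any pair $(x,u)$ on $[0,\infty)$ with (\ref{hold}) and $u_i\in\Sign(x_i)$ a.e. For a path we put
\[
Z_i=\{t\ge0:x_i(t)=0\}\quad(i\le m),\qquad J=Dg(x)+\sum_{j\le m}u_jDa_j(x).
\]
The points of $\bigcup_iZ_i$ are its \emph{switching times}.

\begin{definition}
A \emph{sigmoid} is a nondecreasing function $\sigma\in C^1(\R)$ with $\sigma(\pm\infty)=\pm1$ and $y\sigma'(y)\to0$ as $|y|\to\infty$. We put $s_\e(y)=\sigma(y/\e)$.
\end{definition}

Replacing $\sign$ by $s_\e$ in $f$ gives a $C^1$ Lipschitz field $f_\e$. The corresponding solution $x^\e(\cdot\,;x_0)$ satisfies (\ref{hold}) and is $C^1$ in $x_0$. We write $u_i^\e=s_\e(x_i^\e)$ and $\Phi^\e=\partial x^\e/\partial x_0$, and define $J^\e$ from $(x^\e,u^\e)$ as above. Then $v^\e=\Phi^\e\xi$ solves
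\begin{equation}\label{vareps}
v^\e=\xi+I^q[J^\e v^\e+A(x^\e)\eta^\e],\qquad \eta_i^\e=s_\e'(x_i^\e)\,v_i^\e .
\end{equation}
This is the variational equation of \cite{danca}.

\begin{lemma}\label{compact}
Take a sequence of solutions, or of smoothed solutions with $\e\to0$, whose initial values tend to $x_0$. A subsequence converges to a solution $(x,u)$ with initial value $x_0$, locally uniformly in $x$ and weakly-$*$ in $u$. In particular, solutions exist.
\end{lemma}

\begin{proof}
Use (\ref{hold}), the Arzel\`a--Ascoli theorem and weak-$*$ compactness. The integral equation passes to the limit. The limit satisfies $|u_i|\le1$, and $u_i=\sign x_i$ where $x_i\ne0$.
\end{proof}

\section{Linearization of $f$ and of its continuous approximations}

In both cases the variational equation along a path is
\begin{equation}\label{var}
v=\xi+I^q[Jv+A(x)\eta],
\end{equation}
where $\eta_i$ is a distribution supported in $Z_i$. The cases differ in the rule that determines $\eta$. We write $v=\Phi\xi$.

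\subsection{The sticking case}

For $\gamma\ge1$ and $r\in\R$, let $H^r=H^r_\gamma=e^{\gamma t}H^r(\R)$, with norm
\[
\|w\|_r^2=\frac1{2\pi}\int_{\operatorname{Re}\zeta=\gamma}|\zeta|^{2r}|\hat w(\zeta)|^2\,|d\zeta|,
\]
where $\hat w$ is the Laplace transform. The pairing $\langle\eta,w\rangle=\int\eta w\,e^{-2\gamma t}dt$ makes $H^{-r}$ the dual of $H^r$. The indicator of $[0,\infty)$ lies in $H^r$ for $r<1/2$. Since $I^p$ multiplies $\hat w$ by $\zeta^{-p}$, it is an isometry $H^r\to H^{r+p}$. For $0<p<1$ we have
\begin{equation}\label{basic}
\|w\|_{r-p}\le\gamma^{-p}\|w\|_r,\qquad \langle D^pw,w\rangle\ge\cos(p\pi/2)\|w\|_{p/2}^2 .
\end{equation}

Let $b$ be bounded and $\beta$-H\"older, and let $0<r<\min(\beta,1/2)$. By (\ref{comm}) and Young's inequality, $[D^r,b]$ has norm at most $C\|b\|_{C^\beta}\gamma^{r-\beta}$ on $H^0$. Hence multiplication by $b$ has norm at most $C\|b\|_{C^\beta}$ on $H^r$, and by duality on $H^{-r}$. The identity $[D^{2r},b]=D^r[D^r,b]+[D^r,b]D^r$ then gives
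\begin{equation}\label{comm2}
\|[D^{2r},b]w\|_{-r}\le C\|b\|_{C^\beta}\,\gamma^{-\beta}\|w\|_r .
\end{equation}

Assume (H2), so that $r_0=q_*-q^*/2\in(0,q_*/2]$. Put
\[
V=\prod_{i\le m}H^{q_i/2},\qquad V'=\prod_{i\le m}H^{-q_i/2},\qquad Y=V\times(H^{r_0})^{n-m},
\]
and let $P:Y\to V$ be the projection. Let $V_Z\subset V$ be the closure of $\prod_iC_c^\infty(\R\setminus Z_i)$. Its annihilator $V_Z^\perp$ consists of the $\eta\in V'$ with $\supp\eta_i\subset Z_i$ for all $i$. We complete (\ref{var}) by the rule
\begin{equation}\label{dir}
Pv\in V_Z,\qquad \eta\in V_Z^\perp .
\end{equation}
Thus $v_i$ satisfies a Dirichlet condition on $Z_i$, and $\eta_i$ is the reaction that enforces it.

\begin{lemma}\label{lin}
Assume (H2). There are $\gamma_0,c,C$ such that the following holds for all $\gamma\ge\gamma_0$, all $x$ satisfying (\ref{hold}), and all measurable $J$ with $|J|\le\|Dg\|_\infty+\sum_j\|Da_j\|_\infty$. If $h,w\in Y$ and $\eta\in V'$ satisfy
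\begin{equation}\label{gen}
w=h+I^q[Jw+A(x)\eta],
\end{equation}
then
\begin{equation}\label{est}
c\|\eta\|^2+\langle\eta,Pw\rangle\le C\|h\|\,\|\eta\|,\qquad \|w\|\le C(\|h\|+\|\eta\|).
\end{equation}
For each $h\in Y$, exactly one solution of (\ref{gen}) satisfies (\ref{dir}).
\end{lemma}

\begin{proof}
The coefficients $A(x(t))$ are bounded and $q_*$-H\"older, and $q_*>q^*/2$. So they are multipliers on each $H^{\pm q_i/2}$. The map $\eta\mapsto I^q[A\eta]$ is bounded from $V'$ to $Y$, uniformly in $\gamma$. For the first $m$ rows this uses $B_{ij}=0$ when $q_i\ne q_j$, and for the other rows it uses $q_j-q_i/2\ge r_0$.

By (\ref{basic}), $w\mapsto I^q[Jw]$ has norm $O(\gamma^{-q_*/2})$ on $Y$. For large $\gamma$ the operator $\mathcal E=(1-I^qJ)^{-1}$ therefore exists, and (\ref{gen}) means $w=\mathcal E(h+I^qA\eta)$. This gives the second estimate. It also gives
\[
Pw=P\mathcal Eh-\mathcal N\eta,\qquad \mathcal N=-P\mathcal EI^qA=I^qB+O(\gamma^{-q_*/2}):V'\to V .
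\]

We show that $\mathcal N$ is coercive. Consider a block of $B$ on which the order has a common value $p$. Put $R=B^{-1/2}$ and $y=I^p[B\eta]$. The norms $\|\eta\|_{-p/2}$, $\|y\|_{p/2}$ and $\|Ry\|_{p/2}$ are comparable, uniformly in $\gamma$. By (\ref{basic}) and (\ref{comm2}),
\[
\langle\eta,y\rangle=\langle RD^py,Ry\rangle\ge\cos(p\pi/2)\|Ry\|^2_{p/2}-C\gamma^{-q_*}\|y\|_{p/2}^2 .
\]
Hence $\langle\eta,\mathcal N\eta\rangle\ge c\|\eta\|^2$ for large $\gamma$, and the first estimate follows.

Finally, (\ref{dir}) says that $\eta\in V_Z^\perp$ and $\langle\eta',\mathcal N\eta-P\mathcal Eh\rangle=0$ for all $\eta'\in V_Z^\perp$. The Lax--Milgram theorem gives a unique such $\eta$.
\end{proof}

\begin{remark}\label{causal}
If $h$ vanishes for $t<0$, so does this solution. It then also solves the problem for every larger $\gamma$, so it does not depend on $\gamma$. Suppose that $h=I^qF$, where $F\in H^0$ vanishes for $t<t_0$ and $t_0\geq0$. Then (\ref{est}) gives $\|w\|_0\le C\|F\|_0=O(e^{-\gamma t_0})$ as $\gamma\to\infty$. Hence $w=0$ for $t<t_0$, so the problem is causal.
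\end{remark}

\begin{theorem}\label{stick}
Assume (H2), and let $\gamma=\gamma_0+1$.
\begin{enumerate}
\item[(i)] The IVP (\ref{ivp}) has a unique solution, and $x_0\mapsto(x,u)\in Y\times V'$ is Lipschitz.
\item[(ii)] For almost every $x_0$ this map is Fr\'echet differentiable, and its derivative in the direction $\xi$ is the unique solution $(v,\eta)$ of (\ref{var}), (\ref{dir}).
\item[(iii)] For every sigmoid and every bounded open set $O\subset\R^n$,
\[
\int_O\int_0^\infty|\Phi^\e(t;x_0)-\Phi(t;x_0)|^2e^{-2\gamma t}\,dt\,dx_0\to0\qquad(\e\to0).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Let $(y,u^y)$ and $(z,u^z)$ be solutions. The pair $w=y-z\in Y$, $\eta=u^y-u^z\in V'$ satisfies (\ref{gen}) with $h=y_0-z_0$, with $A(z)$ in place of $A(x)$, and with
\[
\tilde J=\int_0^1\Big(Dg+\sum_ju_j^yDa_j\Big)(z+rw)\,dr
\]
in place of $J$. Since $\eta_iw_i\ge0$, (\ref{est}) gives
\begin{equation}\label{diss}
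\|y-z\|^2+\|u^y-u^z\|^2+\sum_{i\le m}\int_0^\infty(u_i^y-u_i^z)(y_i-z_i)e^{-2\gamma t}dt\le C|y_0-z_0|^2 .
\end{equation}
This proves (i). The same estimate holds for two smoothed solutions, uniformly in $\e$, and it holds for every weight exponent at least $\gamma_0$.

\medskip
(ii) A Lipschitz map from $\R^n$ to a Hilbert space is differentiable almost everywhere \cite[Chapter 6]{bl}. Let $x_0$ be a point of differentiability with no zero coordinate, and let $(v,\eta)$ be the derivative in the direction $\xi$. Let $x^\pm$ be the solutions starting from $x_0\pm\xi/k$, where $k\to\infty$.

The difference quotients converge strongly, and $\tilde J\to J$ weakly-$*$ by Lemma~\ref{compact}. So (\ref{var}) holds. On a compact set disjoint from $Z_i$, the signs of $x_i^\pm$ and $x_i$ agree for large $k$. So $\eta\in V_Z^\perp$.

It remains to prove $Pv\in V_Z$, although nothing is known about the sets $Z_i$. Fix $i\le m$ and write $p=q_i$. Put $w^\pm=\pm k(x_i^\pm-x_i)$ and
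\[
M_k=\operatorname{median}(w^+,w^-,0),\qquad R_k=\sign(M_k)\,\big(|M_k|-k|x_i|\big)_+ .
\]
Then $|M_k-R_k|\le k|x_i|$. We show that the correction $R_k$ is small in $L^1$ and bounded in $H^{p/2}$, locally in time.

Where $R_k\ne0$, the numbers $x_i^+$ and $x_i^-$ have opposite signs, and $|x_i^+-x_i^-|\ge2|R_k|/k$. The last term of (\ref{diss}), for the pair $x^+,x^-$, therefore gives
\[
\int|R_k|e^{-2\gamma t}dt\le C/k .
\]
By (\ref{hold}), $R_k$ is $p$-H\"older with constant $Ck$. This holds on all of $\R$, because $R_k(0)=0$ for large $k$.

Any integrable $\varphi$ with $p$-H\"older constant $K$ satisfies the interpolation inequality
\begin{equation}\label{gn}
\iint\frac{|\varphi(t)-\varphi(r)|^2}{|t-r|^{1+p}}\,dr\,dt\le2\iint\frac{\min(2|\varphi(t)|,K|r|^p)^2}{|r|^{1+p}}\,dr\,dt=\frac{16K}{p}\|\varphi\|_{L^1}.
\end{equation}
For the first step, restrict by symmetry to $|\varphi(r)|\le|\varphi(t)|$.

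Fix $\psi\in C_c^\infty(\R)$ with $0\le\psi\le1$. Then $\psi R_k$ has $L^1$ norm $O(1/k)$ and $C^p$ norm $O(k)$. By (\ref{gn}) it is bounded in $H^{p/2}$. The functions $\psi M_k=\operatorname{median}(\psi w^+,\psi w^-,0)$ are also bounded in $H^{p/2}$, since the median is Lipschitz, and they tend to $\psi v_i$ in $L^2$. Hence
\[
\varphi_k:=\psi(M_k-R_k)\rightharpoonup\psi v_i\qquad\text{in }H^{p/2}.
\]
Since $|\varphi_k|\le k|x_i|$, the truncations $\sign(\varphi_k)(|\varphi_k|-a)_+$, $a>0$, have compact support disjoint from $Z_i$. They tend weakly to $\varphi_k$ as $a\to0$. After mollification we see that $\varphi_k$ lies in the closure of $C_c^\infty(\R\setminus Z_i)$. This closed subspace is weakly closed, so it contains $\psi v_i$. Letting $\psi$ run through standard cutoffs increasing to $1$ gives $Pv\in V_Z$.

\medskip
(iii) By (\ref{diss}), the pairs $(v^\e,\eta^\e)$ are bounded in $Y\times V'$, uniformly in $\e$ and $x_0$, for both weights $\gamma_0$ and $\gamma$. They are the directional derivatives of $(x^\e,u^\e)$, which converges weakly to $(x,u)$ for each $x_0$. Hence
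\begin{equation}\label{weak}
(v^\e,\eta^\e)\rightharpoonup(v,\eta)\qquad\text{in }L^2(O;Y\times V').
\end{equation}
The difference $(v^\e-v,\eta^\e-\eta)$ satisfies (\ref{gen}) with
\[
h^\e=I^q\big[(J^\e-J)v^\e\big]+I^q\big[(A(x^\e)-A(x))\eta^\e\big].
\]

We claim that $h^\e\to0$ in $Y$ for each $x_0$. For distributions supported in $[0,\infty)$, the embedding $H^r_{\gamma_0}\subset H^{r'}_\gamma$ is compact when $r'<r$. Thus $\{v^\e\}$ is relatively compact in $H^0$. Since $J^\e\to J$ weakly-$*$, we get $(J^\e-J)v^\e\rightharpoonup0$. The same compact embedding shows that the first term of $h^\e$ tends to zero strongly. For the second term, $e^{-t}(A(x^\e)-A(x))$ tends to zero in $C^\beta$ for $q^*/2<\beta<q_*$. The multiplier bound, applied with weight $\gamma_0$, proves the claim. Also, $\|h^\e\|$ is bounded uniformly in $x_0$.

We have $\langle\eta^\e,Pv^\e\rangle\ge0$ because $s_\e'\ge0$, and $\langle\eta,Pv\rangle=0$ by (ii). So (\ref{est}) gives
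\[
c\|\eta^\e-\eta\|^2\le C\|h^\e\|+\langle\eta^\e,Pv\rangle+\langle\eta,Pv^\e\rangle .
\]
Integrate over $O$. By (\ref{weak}) and dominated convergence, the right-hand side tends to $2\int_O\langle\eta,Pv\rangle=0$. The second estimate in (\ref{est}) finishes the proof.
\end{proof}

\begin{remark}
The rule (\ref{dir}) is false in integer order. For $\dot x=-3-\sign x$ with $x_0>0$, the set $Z_1$ is one point, where $v$ jumps from $\xi$ to $\xi/2$. Derivatives defined by a Dirichlet condition on a contact set go back to Mignot's work on the obstacle problem \cite{mignot}. For elliptic problems with a sign term, an additional interface term appears in general \cite{cm}. Inequality (\ref{gn}), which is of Gagliardo--Nirenberg type, is what excludes such a term here.
\end{remark}

\subsection{The crossing case}

\begin{definition}
A path is \emph{regular} on $[0,T]$ if it has finitely many switching times there, and at each positive switching time $\tau_k$ exactly one coordinate $x_{i_k}$, $i_k\le m$, vanishes, with a nonzero left derivative $\nu_k$. It is \emph{regular} if this holds for every $T$.
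\end{definition}

Under (H3) we complete (\ref{var}) by the rule
\begin{equation}\label{salt}
\eta_i=\sum_{k:\,i_k=i}\frac{2v_i(\tau_k^-)}{|\nu_k|}\,\delta_{\tau_k}.
\end{equation}
Explicitly,
\[
v(t)=\xi+I^q[Jv](t)+\sum_{\tau_k<t}\frac{2v_{i_k}(\tau_k^-)}{|\nu_k|}\,\diag\Big(\frac{(t-\tau_k)^{q_j-1}}{\Gamma(q_j)}\Big)\,a_{i_k}(x(\tau_k)).
\]
Since $q_*>1/2$, the kernels are in $L^2_{loc}$, and $I^q$ maps $L^2(0,T)$ to $C^\alpha[0,T]$ with $\alpha=q_*-1/2$. So the left limits exist, and the equation has a unique solution in $L^2_{loc}$, obtained one switching at a time. Formally setting $q_j=1$ gives back the saltation matrix of \cite{ag}.

We shall use the following consequence of $q_i+q_*>1$ \cite[Theorem 3.1]{skm}.

\medskip\noindent\textbf{(R)} If a family of functions $F$ is bounded in $L^\infty(0,T)$ and in $C^{q_*}(U)$, where $U$ is an open subinterval, then the family $I^{q_i}F$ is relatively compact in $C^1_{loc}(U)$.

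\begin{theorem}\label{cross}
Assume (H3). Let $x$ be a solution that is regular on $[0,T]$, where neither $0$ nor $T$ is a switching time. Let $\Phi$ be given by (\ref{var}), (\ref{salt}).
\begin{enumerate}
\item[(i)] For all $y_0$ near $x_0$, the solution starting from $y_0$ is unique and regular on $[0,T]$.
\item[(ii)] For every sigmoid, $\Phi^\e(\cdot\,;y_0)\to\Phi$ in $L^2(0,T)$ as $(\e,y_0)\to(0,x_0)$.
\item[(iii)] The map $y_0\mapsto x(\cdot\,;y_0)\in L^2(0,T)$ is differentiable at $x_0$, with derivative $\Phi$.
\end{enumerate}
\end{theorem}

\begin{proof}
We describe a switching time $\tau$ with $x_i(\tau)=0$ and $\nu=\dot x_i(\tau^-)>0$. The case $\nu<0$ is symmetric.

\medskip
(i) Let $(y,u)$ be a solution close to $x$ on $[0,\tau]$. By (\ref{hold}), its other switching coordinates do not vanish on a fixed open interval $U\ni\tau$. Put
\[
p_y=y_i-I^{q_i}\big[1_UA_{ii}(y)(u_i+1)\big].
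\]
Then $p_y\le y_i$, with equality up to the first zero of $y_i$ in $U$. Moreover $p_y-y_i(0)=I^{q_i}F$, where on $U$ we have $F=g_i(y)+\sum_{j\ne i}A_{ij}(y)u_j-A_{ii}(y)$. So (R) applies to the functions $p_y$.

As $y\to x$, we have $p_y\to x_i$ to the left of $\tau$, hence $p_y(\tau)\to0$ and $p_y'(\tau)\to\nu$. By equicontinuity, $p_y'\ge\nu/2$ on a fixed neighborhood of $\tau$. There $p_y$ has exactly one zero. Before it $y_i=p_y<0$, and after it $y_i\ge p_y>0$. So $y_i$ changes sign exactly once, with a positive left derivative. This applies also to $y=x$, and shows that $\dot x_i(t)\to\nu$ as $t\uparrow\tau$.

In particular, a solution that agrees with $x$ up to $\tau$ has the same signs just after $\tau$. With the signs fixed the equation is Lipschitz, so $x$ is the only solution starting from $x_0$. By Lemma~\ref{compact}, all solutions with nearby initial values are uniformly close to $x$. They are therefore regular, and hence unique.

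\medskip
(ii) Let $(\e,y_0)\to(0,x_0)$ along a sequence, and put $y=x^\e(\cdot\,;y_0)$. Then $y\to x$ uniformly. We compare $v^\e$ with $z=t\dot y$. The function $y(a\,\cdot)$ solves the smoothed integral equation with $I^q$ replaced by $\diag(a^{q_j})I^q$. Differentiating at $a=1$ shows that both $w=v^\e$ and $w=z$ satisfy
\[
w=h+I^q[J^\e w+A(y)\eta^w],\qquad\eta_j^w=s_\e'(y_j)w_j,
\]
with $h=\xi$ and $h=\diag(q_j)(y-y_0)$ respectively. Put $N_w(t)=\int_0^t|\eta^w|$. Young's and Gronwall's inequalities give
\begin{equation}\label{apr}
\|w\|_{L^2(0,t)}+\|h+I^q[J^\e w]\|_{C^\alpha[0,t]}\le C(1+N_w(t)).
\end{equation}
On compact sets disjoint from $Z_j$ we have $s_\e'(y_j)\to0$ uniformly. Hence $N_w$ grows by at most $o(1)(1+N_w)$ across a compact interval without switching times.

We show by induction over the switching times that $N_w(T)$ is bounded. Suppose that $\limsup N_w(t)\le C$ for all $t<\tau$, the upper limit being taken along the sequence. For small $\rho$, put $t_0=\tau-\rho$ and $U=[t_0,\tau+\rho]$. On $U$ write
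\[
w_i=p_w+\mathcal Lw_i,\qquad\mathcal Lw_i=I^{q_i}\big[1_UA_{ii}(y)s_\e'(y_i)w_i\big].
\]
The function $p_w$ has three parts. The first is controlled by (\ref{apr}). The second comes from $\eta^w$ up to a fixed time between the preceding switching and $\tau$, and is Lipschitz on $U$. The third is $I^{q_i}$ of a function with $L^2(0,t)$ norm $o(1)(1+N_w(t))$. Therefore
\begin{equation}\label{osc}
|w_i(t_0)|\le C+o(1),\qquad|p_w(t)-w_i(t_0)|\le(C\rho^\alpha+o(1))(1+N_w(t)),\quad t\in U,
\end{equation}
with $C$ independent of $\rho$.

By (R), $z_i(t_0)\to t_0\dot x_i(t_0)$, which is close to $\tau\nu$. As long as $z_i>0$ on $[t_0,t)$,
\[
\int_{t_0}^t|\eta_i^z|=\int_{t_0}^tr\,ds_\e(y_i(r))\le2T .
\]
Then $N_z(t)\le C$, and (\ref{osc}) gives $z_i(t)\ge p_z(t)\ge\tau\nu/2$, for small $\rho$ and late terms of the sequence. By continuity these bounds hold on all of $U$.

Since $A_{ii}\ge0$, the operator $(1-\mathcal L)^{-1}=\sum_k\mathcal L^k$ preserves positivity. So for every constant $\kappa$ we have $|v_i^\e-\kappa z_i|\le\frac2{\tau\nu}\sup_U|p_{v^\e}-\kappa p_z|\;z_i$ on $U$. Consequently
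\begin{equation}\label{cmp}
\int_U|\eta_i^{v^\e}-\kappa\eta_i^z|\le C\sup_U|p_{v^\e}-\kappa p_z| .
\end{equation}
With $\kappa=0$, (\ref{osc}) and (\ref{cmp}) bound $N_{v^\e}(\tau+\rho)$ for small $\rho$. This completes the induction.

Along a subsequence, $\eta^{v^\e}$ now converges weakly-$*$ to a measure $\eta$ with $\supp\eta_j\subset Z_j$. The operator $I^q:L^1(0,T)\to L^2(0,T)$ is compact. So $v^\e\to v$ in $L^2$, where $(v,\eta)$ solves (\ref{var}). By the decomposition used for (\ref{osc}), the convergence is locally uniform away from the switching times.

Integration by parts gives $\int_U\eta_i^z\to2\tau$. Taking $\kappa=v_i^\e(t_0)/z_i(t_0)$ in (\ref{cmp}) and using (\ref{osc}), we obtain
\[
\eta_i(\{\tau\})=\frac{2\tau\,v_i(t_0)}{t_0\,\dot x_i(t_0)}+O(\rho^\alpha).
\]
Letting $\rho\to0$ gives (\ref{salt}). The limit is thus unique, which proves (ii).

\medskip
(iii) We have
\[
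x^\e(\cdot\,;y_0)-x^\e(\cdot\,;x_0)=\int_0^1\Phi^\e(\cdot\,;x_0+r(y_0-x_0))\,dr\;(y_0-x_0).
\]
Let $\e\to0$, and use (i), Lemma~\ref{compact} and (ii).
\end{proof}

\section{Lyapunov exponents}

Under (H3), $\Phi$ is in general unbounded after each switching, so its growth cannot be measured pointwise. For $\xi\ne0$ we define
\[
\lambda(\xi)=\limsup_{t\to\infty}\frac1t\ln\|\Phi\xi\|_{L^2(t,t+1)} .
\]
The sets $\{\xi:\lambda(\xi)\le a\}\cup\{0\}$ are nested subspaces. The values of $\lambda$, repeated according to the jumps in dimension, are the \emph{LEs} $\lambda_1\ge\dots\ge\lambda_n$. In place of the eigenvalues of $\Phi(t)$ used in \cite{danca}, we use the eigenvalues $\Lambda_1(t)\ge\dots\ge\Lambda_n(t)$ of
\[
W(t)=I_n+\int_0^t\Phi(r)^T\Phi(r)\,dr .
\]
By Theorems~\ref{stick} and \ref{cross}, $W(t)$ is the limit of its smoothed counterpart, in measure with respect to $x_0$ under (H2), and along regular solutions with $0\notin\bigcup_iZ_i$ under (H3).

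For a regular path, let $d_k$ be the minimum of $1$ and of the numbers $\tau_k-\tau_l$ with $l<k$ and $A_{i_ki_l}\not\equiv0$. Put
\[
L(t)=\sum_{0<\tau_k\le t}\ln\Big(2+\frac1{|\nu_k|\sqrt{d_k}}\Big).
\]

The matrices $\Phi(t)$ do not form a cocycle. As for smooth Caputo equations \cite{dk}, one has to pass to a function space. We use
\[
X=L^2\big((-\infty,1),(2-r)^{-1-q_*}dr;\R^n\big).
\]
Extend $v=\Phi\xi$ to negative times by the constant $\xi$, and let $\phi_k\in X$ be the restriction of $v(k+\cdot)$ to $(-\infty,1)$. Comparing weights gives
\begin{equation}\label{poly}
c\,(k+2)^{-2}\,\xi^TW(k+1)\xi\le\|\phi_k\|^2\le C\,\xi^TW(k+1)\xi .
\end{equation}

\begin{lemma}\label{cocycle}
To each path under (H2), and to each regular path under (H3), one can attach an operator $\mathcal T$ on $X$ with the following properties. It is the sum of a fixed operator of norm at most $1$ and a compact operator. We have $\phi_{k+1}=\mathcal T_k\phi_k$, where $\mathcal T_k$ is attached to the path shifted by $k$. Finally, $\ln\|\mathcal T\|\le C$ under (H2), and $\ln\|\mathcal T\|\le C(1+L(2))$ under (H3).
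\end{lemma}

\begin{proof}
Let $G$ be the operator on $L^2(0,2)$ that sends $F$ to the solution of $w=I^q[F+Jw+A\eta]$ under the rule (\ref{dir}) or (\ref{salt}). Under (H2) it is well defined and uniformly bounded, by Lemma~\ref{lin} and Remark~\ref{causal}.

Under (H3), put $\beta_k=2|w_{i_k}(\tau_k^-)|/|\nu_k|$. As in (\ref{apr}), $\|w\|_{L^2(0,t)}\le C(\|F\|+\sum_{\tau_l<t}\beta_l)$. Evaluating row $i_k$ of the equation at $\tau_k^-$ gives
\[
\beta_k\le\frac{C}{|\nu_k|\sqrt{d_k}}\Big(\|F\|+\sum_{l<k}\beta_l\Big).
\]
Hence $\|G\|\le C\prod_{\tau_k\le2}\big(1+C/(|\nu_k|\sqrt{d_k})\big)\le Ce^{CL(2)}$.

Fix a smooth $\chi$ that vanishes near $(-\infty,0]$ and equals $1$ on $[1,\infty)$. Define
\[
(K\phi)_i(t)=\frac{q_i}{\Gamma(1-q_i)}\int_{-\infty}^{\min(t,1)}\frac{\chi(t)-\chi(r)}{(t-r)^{1+q_i}}\,\phi_i(r)\,dr .
\]
The operator $K:X\to L^2(0,2)$ is compact. Indeed, the part with $t-r>a$ is Hilbert--Schmidt, and the rest has norm $O(a^{1-q^*})$.

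Both rules (\ref{dir}) and (\ref{salt}) are preserved when $(v,\eta)$ is multiplied by $\chi(\cdot-k)$. Apply $D^q$ to (\ref{var}), multiply by this cutoff, and use (\ref{comm}). We find that $\chi\,v(k+\cdot)$ solves the problem for the shifted path with source $K\phi_k$. The part $r<-k$ of the integral accounts for the term $D^q(\xi1_{[0,\infty)})=(\xi_it^{-q_i}/\Gamma(1-q_i))_i$. So we may take
\[
(\mathcal T\phi)(r)=\begin{cases}\phi(r+1),&r<0,\\(GK\phi)(r+1),&0<r<1.\end{cases}
\]
The first line defines an operator of norm at most $1$, because the weight increases with $r$. The second defines a compact operator.
\end{proof}

\begin{theorem}\label{bounds}
\begin{enumerate}
\item[(i)] Under (H2), $\lambda_1\le\gamma_0$ along every path. Under (H3), $\lambda_1\le C(1+\limsup_{t\to\infty}L(t)/t)$ along every regular path.
\item[(ii)] In either case, suppose that there are intervals $(t_k,t_k+\ell_k)$ without switching times, with $t_k\to\infty$, $\ell_k\le1$ and $\ln\ell_k=o(t_k)$. Then $\lambda_n\ge0$. Under (H3) such intervals exist whenever $L(t)=O(t)$.
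\item[(iii)] All LEs of the smoothed equation (\ref{vareps}) are nonnegative.
\end{enumerate}
\end{theorem}

Parts (ii) and (iii) extend the nonnegativity theorem of \cite{cdt} to discontinuous and incommensurate systems.

\begin{proof}
(i) Under (H2), $v\in H^0_{\gamma_0}$ by Lemma~\ref{lin}. Under (H3), shifting a path does not decrease the numbers $d_k$. So $\ln\|\mathcal T_k\|\le C(1+L(k+2)-L(k))$, and we sum over $k$.

(ii) Suppose that $\lambda(\xi)<0$. Then $v$ is integrable and $\|v\|_{L^1(t,\infty)}\le Ce^{-2at}$ for some $a>0$. On $(t_k,t_k+\ell_k)$, with $v$ extended by zero,
\[
D^{q_i}v_i-(Jv)_i=\frac{\xi_i\,t^{-q_i}}{\Gamma(1-q_i)}
\]
in the sense of distributions. Test this with a smooth $\psi_k\ge0$ supported in that interval, with $\int\psi_k=1$ and $|\psi_k|+|\psi_k'|\le C\ell_k^{-2}$. The transpose of $D^{q_i}$ sends $\psi_k$ to a function that is $O(t_k^{-1-q_i})$ on $[0,t_k/2]$ and $O(\ell_k^{-2})$ everywhere. Hence
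\[
|\xi_i|\,t_k^{-q_i}\le Ct_k^{-1-q_i}+C\ell_k^{-2}e^{-at_k}.
\]
Letting $k\to\infty$ gives $\xi=0$, a contradiction. If $L(t)=O(t)$, there are $O(t)$ switching times up to time $t$, so the intervals can be chosen of fixed length.

(iii) Since $Df_\e$ is bounded, the same argument applies on the intervals $(k,k+1)$.
\end{proof}

Even for smooth systems of integer order, upper limits cannot be replaced by limits for Lebesgue almost every initial value \cite{oy}. The natural setting for limits is the following.

\begin{definition}
A \emph{stationary regime} is an ergodic measure-preserving map $\theta$ of a probability space $(\Omega,\mu)$, together with a measurable family of paths such that $(x,u)(t,\theta\omega)=(x,u)(t+1,\omega)$.
\end{definition}

Every bounded solution generates stationary regimes. Its integer time shifts are relatively compact, locally uniformly in $x$ and weakly-$*$ in $u$. By the Krylov--Bogolyubov theorem, their limit set carries an ergodic invariant measure.

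We use the multiplicative ergodic theorem of Ruelle \cite{ruelle}, in the form given in \cite[Theorem 1.1]{blum}. Let $\omega\mapsto\mathcal T(\omega)$ be uniformly measurable with $\ln^+\|\mathcal T\|$ integrable, and let $\mathcal T^{(k)}=\mathcal T(\theta^{k-1}\omega)\cdots\mathcal T(\omega)$. Almost surely the following statements hold.
\begin{itemize}
\item The maximal $d$-dimensional volume expansion of $\mathcal T^{(k)}$ has a constant exponential rate $\kappa_1+\dots+\kappa_d$. The numbers $\kappa_d$ decrease to $\kappa_\infty$, the growth rate of the measure of noncompactness of $\mathcal T^{(k)}$.
\item If $\kappa_d>a>\kappa_{d+1}$, the vectors of growth rate at most $a$ form a subspace $F_a$ of codimension $d$. If $a>\kappa_1$, then $F_a=X$.
\item Each vector outside $F_a$ has an exact growth rate among $\kappa_1,\dots,\kappa_d$. On each complement of $F_a$, volume grows at the rate $\kappa_1+\dots+\kappa_d$.
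\end{itemize}

\begin{theorem}\label{met}
Consider a stationary regime. Assume either (H2), or (H3) with almost surely regular paths and $\int L(2)\,d\mu<\infty$. There is a nonrandom bounded set $\Sigma\subset(0,\infty)$, with no accumulation point except possibly $0$, such that almost surely
\[
\lim_{t\to\infty}\frac1{2t}\ln\Lambda_j(t)=\max(\lambda_j,0)\in\Sigma\cup\{0\},\qquad j=1,\dots,n,
\]
and $\frac1{2t}\ln(\xi^TW(t)\xi)\to\max(\lambda(\xi),0)$ for every $\xi\ne0$. Moreover, all $\lambda_j\ge0$ almost surely, unless the switching times almost surely fill $[0,\infty)$.
\end{theorem}

\begin{proof}
We first check measurability. Under (H3), $G$ is given by a finite recursion with measurable data. Under (H2), fix a suitable countable family of test functions. The orthogonal projection onto $V_Z$ is the strong limit of the projections onto finite spans of those members whose supports avoid the sets $Z_i$, so it is strongly measurable. The Lax--Milgram solution is the limit of an iteration built from this projection and $\mathcal N$. So $G$ is strongly measurable in both cases. As $GK$ takes values in the separable space of compact operators, $\mathcal T$ is uniformly measurable.

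By Lemma~\ref{cocycle}, $\ln^+\|\mathcal T\|$ is integrable and $\kappa_\infty\le0$. Let $\Sigma$ be the set of positive $\kappa_d$. By (\ref{poly}), $\phi_k=\mathcal T^{(k)}\phi_0$ has upper growth rate $\max(\lambda(\xi),0)$ and nonnegative lower growth rate. If the upper rate is positive, then it is a limit and belongs to $\Sigma$. Since $W$ is increasing, integer times suffice. This proves the statement about $\xi^TW\xi$.

Now fix $a>0$ with $a\notin\Sigma$, and let $E=\{\xi:\phi_0\in F_a\}$. On the finite-dimensional space $E$, the norm of $\xi\mapsto\phi_k$ grows at rate at most $a$. The image under $\xi\mapsto\phi_0$ of a complement of $E$ lies in some complement $E'$ of $F_a$. Let $d=\dim E'$. If $d\ge1$, the least singular value of $\mathcal T^{(k)}|_{E'}$ is at least its volume expansion divided by the maximal $(d-1)$-dimensional volume expansion. So it grows at rate at least $\kappa_d>a$.

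By (\ref{poly}) and the min--max principle, $\frac1{2t}\ln\Lambda_j(t)$ has lower limit greater than $a$ if $\lambda_j>a$, and upper limit at most $a$ otherwise. Such values $a$ are dense in $(0,\infty)$, and $\Lambda_j\ge1$. The formula for the limit follows.

Finally, suppose that the switching times do not almost surely fill $[0,\infty)$. Then some fixed interval is free of them with positive probability. By ergodicity, almost surely infinitely many of its integer translates are free as well. Theorem~\ref{bounds}(ii) then applies.
\end{proof}

In an important case, both hypotheses needed under (H3) follow from one bound on the time spent near the switching surface. The argument is that of Bulinskaya's lemma \cite{bul}.

\begin{corollary}\label{dens}
Let $m=1$, $A_{11}\equiv0$ and $q_*>1/2$. Suppose that a stationary regime generated by a bounded solution satisfies
\begin{equation}\label{occ}
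\liminf_{a\to0}\frac1a\int_0^1\mu\big(|x_1(t)|<a\big)\,dt<\infty .
\end{equation}
Then almost every path is regular, and Theorem~\ref{met} holds with all $\lambda_j\ge0$.
\end{corollary}

\begin{proof}
Along the generating solution, $x_1=x_1(0)+I^{q_1}g_1(x)$. By (R) and the integrability of $t^{q_1-2}$ at infinity, $\dot x_1$ is bounded and uniformly continuous on $[1,\infty)$. So on every limit path $x_1$ is $C^1$ with $|\dot x_1|\le C$. For any finite set of zeros $\tau\in[0,2]$,
\[
\sum_\tau\frac1{|\dot x_1(\tau)|}\le\liminf_{a\to0}\frac1a\,\big|\{t\in[0,2]:|x_1(t)|<a\}\big|,
\]
where $1/0=\infty$. By Fatou's lemma, stationarity and (\ref{occ}), the sum over all zeros in $[0,2]$ is integrable. So these zeros are almost surely simple and finite in number. Since $d_k=1$ and $|\nu_k|\le C$, we get $L(2)\le C\sum_\tau1/|\dot x_1(\tau)|$.
\end{proof}

\section{Applications}

\begin{itemize}
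\item \emph{Dry friction.} Let $m=1$, $q^*<2q_*$ and
\[
D_*^{q_1}x_1=g_1(x)-b(x)\sign x_1,\qquad b\ge c>0 .
\]
The other equations may contain $\sign x_1$ with arbitrary coefficients. Then (H2) holds. For almost every $x_0$, the exact linearization is (\ref{var}), (\ref{dir}), and its LEs are at most $\gamma_0$. They are nonnegative if slip phases of some fixed length recur.

\item \emph{The scalar example} $D_*^qx=2-3\sign x$ of \cite{danca}. For $x_0>0$ the solution is $x=(x_0-t^q/\Gamma(1+q))_+$. Indeed, after the hitting time $\tau$ its Caputo derivative lies in $(-1,0)\subset2-3\Sign(0)$. Thus $\Phi=1_{[0,\tau)}$ and $\lambda_1=-\infty$, while every smoothed equation has $\lambda_1\ge0$. So the hypothesis of Theorem~\ref{bounds}(ii) cannot be dropped, and the limits $\e\to0$ and $t\to\infty$ cannot be interchanged in general.

\item \emph{Sprott's system} has $m=1$, $g=(x_2,x_3,-x_1-x_2-ax_3)^T$ and $A=(0,0,b)^T$. For orders above $1/2$ it satisfies (H3). Along a regular solution, the exact variational equation is
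\[
D_*^{q_1}v_1=v_2,\qquad D_*^{q_2}v_2=v_3,\qquad D_*^{q_3}v_3=-v_1-v_2-av_3+2b\sum_k\frac{v_1(\tau_k)}{|\dot x_1(\tau_k)|}\,\delta_{\tau_k}.
\]
The denominator is the ordinary derivative $\dot x_1$, which differs in general from $x_2$. Corollary~\ref{dens} applies to every regime generated by a bounded solution that satisfies (\ref{occ}).

\item \emph{The Shimizu--Morioka system} has $m=1$ and $A=(0,1-x_3,0)^T$. The same conclusions hold, with switching term $2(1-x_3(\tau_k))v_1(\tau_k)\delta_{\tau_k}/|\dot x_1(\tau_k)|$ in the second equation.

\item \emph{Chen's system} has $m=2$, $a_1=(0,c-a-x_3,0)^T$ and $a_2=(0,0,x_1)^T$. Here $A_{11}=A_{22}=0$, so (H3) holds for orders above $1/2$. The factor $d_k$ in $L$ accounts for a zero of $x_2$ that closely follows a zero of $x_1$.
\end{itemize}

All the orders used for the last three systems in \cite{danca} are at least $0.9$. The spectra computed there contain the values $-0.730$, $-1.828$ and $-2.191$. By Theorem~\ref{bounds}(iii), along a bounded trajectory these cannot be growth rates $\lambda(\xi)$ of solutions of (\ref{vareps}), whatever the sigmoid.

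\section{Conclusion}

We have obtained the variational equations of the discontinuous system (\ref{ivp}), shown that they are the limits of the smoothed ones, and proved an Oseledets theorem for them. For discontinuities of dry friction type, no assumption on the switching times is needed.

Two points remain open. Under (H3), regularity and the integrability of $L(2)$ are hypotheses, and we have not verified them on the chaotic attractors of Section 5. Also, the existence of limits is proved almost surely in stationary regimes. For an individual solution of the IVP, the LEs are upper limits.

\end{document}
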